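\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathcal D}}

\begin{document}

\title{Thin ellipsoids and full fillings: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buse and Hind proved that volume is the only obstruction to embedding a sufficiently thin symplectic ellipsoid into a given ellipsoid. We prove this theorem using only explicit maps and Moser's argument on surfaces. No holomorphic curves, Seiberg--Witten theory or Embedded Contact Homology are involved.
\end{abstract}

\section{Introduction}

Give $\CC^n$ the symplectic form $d\eta$, where $\eta=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$, and let
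\[
E(a_1,\dots,a_n)=\Big\{\sum_{i=1}^n\frac{\pi|z_i|^2}{a_i}<1\Big\},\qquad
\lambda E(a_1,\dots,a_n)=E(\lambda a_1,\dots,\lambda a_n).
\]
For an ellipsoid $E$ and a symplectic manifold $M$, the notation $E\hookrightarrow M$ means that $\lambda E$ embeds symplectically in $M$ for every $0<\lambda<1$. Between ellipsoids this relation is transitive. It is unaffected by permuting the factors or by passing to closed ellipsoids. In the two theorems below the factors are listed in increasing order.

Our aim is a simple proof of the main theorem of Buse and Hind \cite[Theorem 1.1]{BH2}.

\begin{theorem}\label{main}
Given $b_1,\dots,b_n$, put $S=\big(64^n\,b_1\cdots b_n/b_1^n\big)^{n-1}$. If $a_n/a_1>S$ and $a_1\cdots a_n\le b_1\cdots b_n$, then
\[E(a_1,\dots,a_n)\hookrightarrow E(b_1,\dots,b_n).\]
\end{theorem}

As in \cite{BH2}, the difficulty lies in dimension four, where we prove the following.

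\begin{theorem}\label{four}
If $4a_1\le b_1$ and $a_1a_2\le b_1b_2$, then $E(a_1,a_2)\hookrightarrow E(b_1,b_2)$.
\end{theorem}

Buse and Hind obtain their four dimensional embeddings by estimating Hutchings' ECH capacities \cite{Hu} and applying McDuff's theorem \cite{McD} that these capacities decide the embedding problem. Buse, Hind and Opshtein \cite{BHO} give a second route, through McDuff's reduction to ball packings and Biran's packing theorem \cite{Bi1}. Both routes rest on inflation along holomorphic curves supplied by Taubes--Seiberg--Witten theory. Edtmair's extension to all compact connected $4$-manifolds \cite{Ed} takes the case of ellipsoids as an input.

Here the embedding is constructed directly, in two steps. First, $E(b_1,b_2)$ is filled by a disk bundle over a surface of genus at least two, namely a cyclic cover of a disk with three holes. Second, this bundle is filled by a thin ellipsoid. For the second step we cut the moment triangle into three triangles of the same width $a_1$. Each receives one portion of the ellipsoid, and two handles of the surface let the ellipsoid pass from one triangle to the next with arbitrarily small loss of volume.

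Several of the ideas come from earlier work. Filling by disk bundles is due to Biran \cite{Bi2}. Their relation to ellipsoids, and the use of Liouville forms with poles, are due to Opshtein \cite{Op1,Op2}; see also \cite{OS}. Lemma \ref{lift} is the lifting map of symplectic folding \cite{LM,Sch}, and Lemma \ref{nested} goes back to Traynor and Schlenk \cite{Tr,Sch}. Guth \cite{Gu} exploited a handle of small area, and Edtmair \cite{Ed} joined thin ellipsoids end to end. The closest precedent is OpenAI's work on ball packings in dimensions six and higher \cite{OAI}, to which we owe the idea of using a handle of the base, together with Moser's argument, to rearrange the fiber. There the models come from K\"ahler degenerations, the rearrangement comes from a fixed point argument, and the result is a packing by disjoint balls. We instead use an explicit cover and the three triangles, and obtain a single ellipsoid. None of the results of these papers is assumed in the proofs of Theorems \ref{main} and \ref{four}.

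\medskip
{\bf Outline of the paper.}

Section 2 sets up three lemmas, carries out the two steps and proves Theorem \ref{four}. Section 3 deduces Theorem \ref{main}, following the scheme of \cite{BH2}. Section 4 gives examples and compares constants.

\section{Embeddings in dimension four}

\subsection{Description of the tools}

Let $D(c)=E(c)\subset\CC$ be the open disk of area $c$. For $w\in\CC$ put $p=\pi|w|^2$ and $\theta=\frac1{2\pi}\arg w$, so that $\eta=p\,d\theta$. If $(X,d\beta)$ is an exact symplectic manifold, define the disk bundle
\[
\DD_c(X,\beta)=\Big(X\times D(c),\ d\big((1-p/c)\beta+p\,d\theta\big)\Big).
\]
The map $(z,w)\mapsto(\sqrt{1-p/c}\,z,w)$ is a symplectomorphism
\begin{equation}\label{ell}
\DD_c\big(E(a_1,\dots,a_m),\eta\big)\cong E(a_1,\dots,a_m,c).
\end{equation}

In the first lemma $p$ ranges over an interval $I$ and $\theta$ over a circle of any length. A family of $1$-forms $\alpha_p$ on $X$ is also regarded as a $1$-form $\alpha$ on $X\times I$.

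\begin{lemma}\label{lift}
Let $\alpha_p$ and $\beta_p$ be smooth families of $1$-forms on $X$ and $Y$, with $X$ connected. Let $\phi_p:X\to Y$ be a smooth family of embeddings such that each $\phi_p^*\beta_p-\alpha_p$ is exact. Then for some smooth function $K$ the embedding
\[
\Phi(x,p,\theta)=\big(\phi_p(x),\,p,\,\theta+K(x,p)\big)
\]
pulls back $d(\beta+p\,d\theta)$ to $d(\alpha+p\,d\theta)$. Moreover $K=0$ over any interval on which $\alpha_p,\beta_p,\phi_p$ are independent of $p$.
\end{lemma}

\begin{proof}
Write $\phi_p^*\beta_p-\alpha_p=d_xG(x,p)$, where $G$ vanishes at a base point of $X$. On $X\times I$ we then have $\phi^*\beta=\alpha+dG+K\,dp$ for a function $K$, which vanishes where claimed. Hence
\[
\Phi^*d(\beta+p\,d\theta)=d\alpha+dK\wedge dp+dp\wedge(d\theta+dK)=d(\alpha+p\,d\theta).\qedhere
\]
\end{proof}

If $(p,\theta)$ are the coordinates of $w$ in a disk, then $\Phi(x,w)=(\phi_p(x),e^{2\pi iK}w)$, so the lemma is valid at the center too.

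We use two standard facts about disks. Both follow by correcting a smooth map or isotopy with Moser's argument \cite{Mo}.
\begin{enumerate}
\item[(D1)] Let $B_1,\dots,B_N$ be smooth closed disks in a symplectic surface, each in the interior of the next, with areas $m_1,\dots,m_N$. Then some symplectic embedding of $\overline D(m_N)$ takes each $\overline D(m_i)$ onto $B_i$.
\item[(D2)] Any two symplectic embeddings of a closed disk into $D(f)$ are isotopic through symplectic embeddings.
\end{enumerate}

Say that a function $h$ on a symplectic surface has \emph{width $a$} if there are nested open rectangles $R_u\subset\{h>u\}$, $0<u<1$, in some Darboux chart, such that $R_u$ has area $(1-u)a$.

\begin{lemma}\label{nested}
If $h$ has width $a$ and $0<\lambda<1$, there is a symplectic embedding $\iota$ of $\overline D(\lambda a)$ with $h(\iota(x))>\lambda-\pi|x|^2/a$.
\end{lemma}

\begin{proof}
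Take $N>\lambda/(1-\lambda)$ and $u_i=\lambda-\lambda(i-1)/N$ for $1\le i\le N$. The area of $R_{u_i}$ exceeds $m_i=\lambda ai/N$, so we can choose disks $B_i\subset R_{u_i}$ and an embedding $\iota$ as in (D1). If $m_{i-1}\le\pi|x|^2\le m_i$, with $m_0=0$, then $h(\iota(x))>u_i\ge\lambda-\pi|x|^2/a$.
\end{proof}

\begin{lemma}\label{moser}
Let $\Sigma$ be a compact oriented surface, and $W$ a compact subsurface of its interior, possibly with corners, such that $\Sigma\setminus W$ is connected. Let $\alpha_p$ on $W$ and $\beta_p$ on $\Sigma$ be smooth families of $1$-forms, over a compact interval, whose differentials are positive area forms with $\int_Wd\alpha_p<\int_\Sigma d\beta_p$. Then there is a smooth family of embeddings $\phi_p:W\to\Sigma$ with $\phi_p^*\beta_p-\alpha_p$ exact.
\end{lemma}

\begin{proof}
Extend the $\alpha_p$ slightly beyond $W$. We first find $1$-forms $\gamma_p$ on $\Sigma$ such that
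\begin{equation}\label{gamma}
\gamma_p=\alpha_p\ \text{near }W,\qquad\gamma_p=\beta_p\ \text{near }\partial\Sigma,\qquad d\gamma_p>0.
\end{equation}
Fix $p$ and let $\gamma$ satisfy the first two conditions. By the area inequality there is an area form $\sigma$ which equals $d\gamma$ near $W\cup\partial\Sigma$ and has total area $\int_\Sigma d\beta_p=\int_\Sigma d\gamma$. Then $\sigma-d\gamma$ has integral zero and compact support in the connected surface $\Sigma\setminus(W\cup\partial\Sigma)$. So it equals $d\nu$ with $\nu$ compactly supported there, and $\gamma+\nu$ satisfies \eqref{gamma}. Since positivity is an open condition, this solution extends smoothly to nearby $p$. Since \eqref{gamma} is convex, a partition of unity in $p$ then gives a smooth family $\gamma_p$.

Put $\mu_u=(1-u)\gamma_p+u\beta_p$ and define vector fields $\xi_u$ by $d\mu_u(\xi_u,\cdot)=\gamma_p-\beta_p$. They vanish near $\partial\Sigma$, and their flow $\psi_u$ satisfies $\frac{d}{du}\psi_u^*\mu_u=d\,\psi_u^*(\mu_u(\xi_u))$. So $\phi_p=\psi_1|_W$ is as required.
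\end{proof}

\subsection{A disk bundle filling an ellipsoid}

\begin{proposition}\label{bundle}
Let $k\ge4$ be an integer, let $f=b_1/k$, and suppose $3f<b_2$. For each $0<\lambda<1$ there is a symplectic embedding $\DD_{\lambda f}(\Sigma,\beta)\to E(b_1,b_2)$, where $(\Sigma,d\beta)$ is a compact connected surface of genus at least two and area greater than $\lambda^2kb_2$.
\end{proposition}

\begin{proof}
Choose $b$ with $\max(3f,\lambda b_2)<b<b_2$. Let $g(y)=\prod_{j=1}^3(y-y_j)$ have distinct roots close to $0\in\CC$. The form $\beta_0=\eta-\frac{f}{2\pi}\,d\arg g$ is a primitive of the standard area form away from the roots. Its Liouville vector field, defined by $d\beta_0(Z,\cdot)=\beta_0$, is
\[
Z=\frac y2-\frac f{2\pi}\sum_{j=1}^3\frac{y-y_j}{|y-y_j|^2}.
\]
On $\partial\overline D(b)$ we have $\langle Z,y\rangle\to(b-3f)/2\pi>0$ as the roots tend to $0$, and near each root the pole dominates. So we can fix the roots, and remove small disks around them from $\overline D(b)$, to get a surface $P$ of area greater than $\lambda b_2$ such that $Z$ points outward along $\partial P$. Set
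\[
\Sigma=\big\{(y,\vartheta)\in P\times\RR/\ZZ\ :\ e^{2\pi ik\vartheta}=g(y)/|g(y)|\big\}.
\]
This is a $k$-fold cover of $P$. A loop around one root permutes the sheets cyclically, so $\Sigma$ is connected and has one boundary circle over each hole. It has at most three more over $\partial\overline D(b)$. As $\chi(\Sigma)=-2k$, the genus is at least $k-2\ge2$. Lift $\beta_0$ and $Z$ to $\Sigma$, where $\beta_0=\eta-b_1\,d\vartheta$.

By \eqref{ell} we may replace $E(b_1,b_2)$ with $\DD_{b_1}(D(b_2),\eta)$. In terms of $r=1-p/b_1\in(0,1)$, its symplectic form is $d\big(r(\eta-b_1\,d\theta)\big)$. Let $R$ be the rectangle $\{0<r<1,\ 0<\tau<f\}$, and map $\Sigma\times R$ into this bundle by keeping $y$ and $r$ and setting
\[
\theta=\vartheta-\tau/b_1 .
\]
The map is injective, because $0<\tau/b_1<1/k$ and the values of $\vartheta$ over $y$ are spaced $1/k$ apart. It pulls the symplectic form back to $d(r\beta_0)+dr\wedge d\tau$.

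It remains to replace $R$ by a disk. The function $r$ on $R$ has width $f$, so Lemma \ref{nested} gives a symplectic embedding $\iota:D(\lambda f)\to R$ with $r\circ\iota>\lambda-p/f$. The flow $Z^u$ on $\Sigma$ exists for all $u\le0$, and $(Z^u)^*\beta_0=e^u\beta_0$ and $\beta_0(Z)=0$. Therefore the embedding
\[
\Sigma\times D(\lambda f)\to\Sigma\times R,\qquad
(x,w)\mapsto\big(Z^{u(w)}(x),\iota(w)\big),\qquad e^{u(w)}=\frac{\lambda-p/f}{r(\iota(w))},
\]
pulls $r\beta_0$ back to $(\lambda-p/f)\beta_0$. Its domain is thus $\DD_{\lambda f}(\Sigma,\beta)$ with $\beta=\lambda\beta_0$, and $\int_\Sigma d\beta=\lambda k\,\mathrm{area}(P)>\lambda^2kb_2$.
\end{proof}

\subsection{An ellipsoid filling a disk bundle}

\begin{proposition}\label{handles}
Let $(\Sigma,d\beta)$ be a compact connected surface of genus at least two and area $A$. If $a<f<2a$ and $ac<fA$, then $E(a,c)\hookrightarrow\DD_f(\Sigma,\beta)$.
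\end{proposition}

\begin{proof}
\emph{Step 1. Three triangles.}
Consider the triangle under the graph of $\frac{ac}f(1-p/f)$, $0\le p\le f$. Cut it along the two segments which join the point of the hypotenuse over $p=a$ to $(0,0)$ and to $(f-a,0)$, as in Figure \ref{fig}. Since $0<f-a<a$, the three resulting triangles project onto $[0,a]$, $[0,a]$ and $[f-a,f]$. Each of these intervals has length $a$.

Write $c_jh_j(p)$ for the length of the vertical chord of the $j$th triangle over $p$, where $c_j$ is the length of its longest vertical chord. Then $h_j:[0,f]\to[0,1]$ is continuous, and $\{h_j>u\}$ is an interval of length $(1-u)a$ for $0<u<1$. So $h_j$, regarded as a function on $D(f)$, has width $a$ in the chart $(p,\theta)\in(0,f)\times(0,1)$. Adding up the chords, and then the areas $ac_j/2$, gives
\begin{equation}\label{sum}
\sum_{j=1}^3c_jh_j(p)=\frac{ac}f\Big(1-\frac pf\Big),\qquad c_1+c_2+c_3=c.
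\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (0,0)--(4,0)--(0,2)--cycle;
\draw (0,0)--(2.6,0.7)--(1.4,0);
\draw[dotted] (2.6,0.7)--(2.6,0);
\node at (0.7,0.9) {$1$};
\node at (1.35,0.18) {\small $2$};
\node at (2.95,0.23) {$3$};
\node[below] at (0,0) {\small $0$};
\node[below] at (1.4,0) {\small $f-a$};
\node[below] at (2.6,-0.07) {\small $a$};
\node[below] at (4,0) {\small $f$};
\begin{scope}[shift={(5.2,0)}]
\filldraw[fill=gray!30] (0,0)--(0,0.3)--(2.2,0.3)--(2.2,2)--(2.35,2)--(2.35,0.7)--(3.3,0.7)--(3.3,2)--(3.45,2)--(3.45,0.4)--(4.8,0.4)--(4.8,0)--cycle;
\draw[dashed] (0,0)--(0,2)--(4.8,2)--(4.8,0);
\node[below] at (1.1,0) {\small $I_1$};
\node[below] at (2.82,0) {\small $I_2$};
\node[below] at (4.1,0) {\small $I_3$};
\end{scope}
\end{tikzpicture}
\caption{The three triangles, and a sketch of $W_p$ in the cylinder $C$ (top and bottom identified).}
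\label{fig}
\end{figure}

Fix $\frac12<\lambda<1$ and let $B=\overline D(\lambda a)$. Lemma \ref{nested} gives symplectic embeddings $\iota_j:B\to D(f)$ with
\begin{equation}\label{iota}
h_j(\iota_j(x))>\lambda-\pi|x|^2/a.
\end{equation}
Using (D2), choose isotopies from $\iota_1$ to $\iota_2$ and from $\iota_2$ to $\iota_3$. They take place in $\overline D(f')$ for some $f'<f$.

\medskip
\emph{Step 2. Passing the ellipsoid through the triangles.}
Let $C=[0,c]\times\RR/2\ZZ$, with area form $ds\wedge dt$. The function $1-t$ has width $c$ on the rectangle $(0,c)\times(0,1)\subset C$. So Lemma \ref{nested} gives a symplectic embedding $y\mapsto(s,t)$ of $D(\lambda c)$ into this rectangle with $t<1-\lambda+\pi|y|^2/c$. Applied to the second coordinate, it embeds $(2\lambda-1)E(a,c)$ into
\[
U=\big\{(x,s,t)\in B\times C\ :\ 0<t<\lambda-\pi|x|^2/a\big\}.
\]
As $\lambda$ is arbitrarily close to $1$, it suffices to embed $U$ in $\DD_f(\Sigma,\beta)$.

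Divide $[0,c]$ into consecutive intervals $I_1,I_2,I_3$ of lengths $c_1,c_2,c_3$. Let $J$ be the union of two short closed intervals centered at the division points. Let $\psi_s:B\to\overline D(f')$ be a smooth family which equals $\iota_j$ on $I_j\setminus J$ and runs through our two isotopies over $J$. Since $B$ is a disk, $\psi_s^*\eta-\eta$ is exact. Lemma \ref{lift}, with $(s,t)$ in place of $(p,\theta)$, gives a symplectic embedding
\[
\Psi:B\times C\to\overline D(f')\times C,\qquad\Psi(x,s,t)=\big(\psi_s(x),s,t+K(x,s)\big),
\]
with $K=0$ for $s\notin J$. By \eqref{iota}, a point $(w,s,t)\in\Psi(U)$ with $s\in I_j\setminus J$ satisfies $0<t<h_j(p)$, where $p=\pi|w|^2$. Over $J$ we have no control on $t$, so there we allow the whole circle.

Accordingly, choose a smooth function $H:[0,f']\times[0,c]\to(0,2)$ with $H=1$ for $s$ near $J$ and $H(p,s)\ge h_j(p)$ for $s\in I_j$, and put
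\[
W_p=\{0\le t\le H(p,s)\}\cup\{s\in J\}\subset C.
\]
Then $\Psi(U)$ lies in
\[
X=\big\{(w,s,t)\in\overline D(f')\times C\ :\ (s,t)\in W_p\big\}.
\]
By taking $J$ short and $H$ close to $h_j$ away from $J$, we make the area of $W_p$ uniformly as close as we like to $\sum c_jh_j(p)$. These choices do not affect $f'$. In view of \eqref{sum} and $ac/f<A$, we may therefore assume that
\begin{equation}\label{area}
\mathrm{area}(W_p)<A(1-p/f)\qquad\text{for }0\le p\le f'.
\end{equation}

\medskip
\emph{Step 3. Using the handles.}
Let $W=\{0\le t\le1\}\cup\{s\in J\}\subset C$. Define diffeomorphisms $\chi_p:W\to W_p$ by $\chi_p(s,t)=(s,H(p,s)t)$ for $0\le t\le1$ and by the identity over $J$. Put $\alpha_p=\chi_p^*(s\,dt)$. Lemma \ref{lift}, applied to $\chi_p$, shows that
\[
X\cong\big(W\times\overline D(f'),\ d(\alpha+p\,d\theta)\big).
\]

Topologically $W$ consists of two annuli joined by a band. Because $\Sigma$ has genus at least two, it contains two disjoint circles whose union does not separate it. Joining them by an arc does not disconnect the complement, since the arc connects distinct boundary circles of the cut surface. Thus we can identify $W$, preserving orientation, with a subsurface of the interior of $\Sigma$ whose complement is connected. By \eqref{area}, Lemma \ref{moser} applies to $\alpha_p$ and $\beta_p=(1-p/f)\beta$. Lemma \ref{lift} lifts the resulting embeddings $\phi_p:W\to\Sigma$ to a symplectic embedding $X\to\DD_f(\Sigma,\beta)$.
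\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
It suffices to treat $\mu E(a_1,a_2)$ for a sequence $\mu\nearrow1$. So we may assume that $a_1a_2<b_1b_2$ and that $b_1/a_1$ is not an integer. Put $k=\lfloor b_1/a_1\rfloor\ge4$ and $f=b_1/k$. Then $a_1<f<2a_1$ and $3f<b_2$. Choose $\lambda<1$ with $a_1<\lambda f$ and $a_1a_2<\lambda^3b_1b_2=(\lambda f)(\lambda^2kb_2)$. Propositions \ref{bundle} and \ref{handles} give
\[
E(a_1,a_2)\hookrightarrow\DD_{\lambda f}(\Sigma,\beta)\to E(b_1,b_2).\qedhere
\]
\end{proof}

\section{Volume filling embeddings in all dimensions}

Theorem \ref{four} can be applied to any two factors of an ellipsoid. This is the suspension principle of \cite{BH1}, which is also a special case of Lemma \ref{lift}.

\begin{corollary}\label{move}
If $xy=x'y'$ and $4\min(x,y)\le\min(x',y')$, then for all $c_1,\dots,c_m$
\[E(x,y,c_1,\dots,c_m)\hookrightarrow E(x',y',c_1,\dots,c_m).\]
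\end{corollary}

\begin{proof}
If $\phi:E\to E'$ is a symplectic embedding of ellipsoids of equal dimension, then $\phi^*\eta-\eta$ is exact. Lemma \ref{lift}, with $\phi_p=\phi$ and $\alpha_p=\beta_p=(1-p/c)\eta$, embeds $\DD_c(E,\eta)$ in $\DD_c(E',\eta)$. By \eqref{ell}, this appends a factor $c$ to both ellipsoids. Start from the embeddings $\lambda E(x,y)\to E(x',y')$ of Theorem \ref{four}, and append $c_1,\dots,c_m$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is empty for $n=1$, so let $n\ge2$. Put $V=b_1\cdots b_n$. After increasing $a_n$ we may assume $a_1\cdots a_n=V$. Then $V\le a_1a_n^{n-1}<a_n^n/S$, so the geometric mean $m$ of $a_1,\dots,a_{n-1}$ satisfies
\[
m^{n(n-1)}=V^n/a_n^n<V^{n-1}/S=(b_1/64)^{n(n-1)}.
\]

Whenever two of the first $n-1$ factors have ratio at least $16$, use Corollary \ref{move} to replace both by their geometric mean. This preserves $m$ and lowers $\sum(\log a_i)^2$ by at least $\frac12(\log16)^2$, so the process stops. When it does, we have
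\[
a_j<16m<b_1/4\qquad\text{for }1\le j\le n-1.
\]

Now put $t_0=a_n$ and $t_j=t_{j-1}a_j/b_j$. This sequence decreases to $t_{n-1}=b_n$, so $\min(b_j,t_j)\ge b_1>4a_j$. For $j=1,\dots,n-1$ in turn, Corollary \ref{move} replaces the pair of factors $(a_j,t_{j-1})$ by $(b_j,t_j)$. The final ellipsoid is $E(b_1,\dots,b_n)$.
\end{proof}

\section{Examples}

For a ball, Theorem \ref{four} gives $E(1,\alpha)\hookrightarrow E(\sqrt\alpha,\sqrt\alpha)$ for all real $\alpha\ge16$. The sharp threshold is $8\frac1{36}$ \cite{MS}. In general the last paragraph of the proof above gives
\[
E(1,\dots,1,\alpha)\hookrightarrow E(\alpha^{1/n},\dots,\alpha^{1/n})\qquad\text{for }\alpha\ge4^n.
\]
For an integer $k$, the ellipsoid $E(1,\dots,1,k)$ is fully filled by $k$ equal balls \cite[Lemma 4.1]{BH1}. Hence so are the $2n$-ball and $\CC P^n$ once $k\ge4^n$. The bound $\lceil(8\frac1{36})^{n/2}\rceil$ of \cite{BH2} is smaller, and so is the four dimensional threshold given there for elongated targets. Theorem \ref{main} needs neither refinement.

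For a closed rational symplectic manifold, Buse and Hind deduce packing stability from Theorem \ref{main} and a full filling by a single ellipsoid, which comes from Donaldson's hypersurfaces and \cite{Bi2,Op1}. With the present proof, that deduction no longer depends on Seiberg--Witten theory.

\end{document}
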